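\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{The stable homotopy classification of $(n-1)$-connected $(n+6)$-dimensional polyhedra with 2-torsion free homology}
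\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract}\quad
We classify, up to homotopy equivalence, the $(n-1)$-connected polyhedra of dimension at most $n+k$ whose homology has no 2-torsion, for all $k\le 6$ and $n\ge k+1$. For $k\ge7$ the problem is known to be wild. A homotopy type is given by strings and bands at the primes 2 and 3, its torsion at the other primes, and an element of an explicit quotient of $((\Z/8)^\times)^3$. Indecomposability is decided by the Betti numbers of the strings and bands. The case $k=6$ was open, and for $k=5$ only the congruence classes were known.

\medskip\noindent\textbf{Keywords}\quad Homotopy type; indecomposable; matrix problem; bunch of semichains; genus}

\section{Introduction}

Write $\mathbf A^k_n$ $(n\ge k+1)$ for the homotopy category of $(n-1)$-connected finite CW-complexes of dimension at most $n+k$. To classify its objects one must find those that are indecomposable under the wedge, and decide when two wedges are equivalent. Baues and Hennes \cite{BH} completed this for $k\le3$. For $k\ge4$ the problem is wild \cite{Dr2}.

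More can be said about the subcategory $\mathbf F^k_n$ of polyhedra with torsion free homology. Baues and Drozd \cite{BD1,BD2} found its indecomposable homotopy types for $k\le5$. Drozd \cite{Dr1,Dr2} described the congruence classes for $k=6$ and proved wildness for $k\ge7$. Here $X$ and $X'$ are \emph{congruent} if $X\vee X''\simeq X'\vee X''$ stably for some polyhedron $X''$. This happens exactly when their localizations agree at every prime \cite{DK1}.

Between these categories lies $\mathbf F^k_{n(2)}$, where only 2-torsion is excluded. Pan and Zhu treated $k=4$ in \cite{PZ}. In \cite{ZP} they listed the indecomposable congruence classes for $k=5$, and recorded the case $k=6$ as open. We classify the homotopy types in $\mathbf F^k_{n(2)}$ for every $k\le6$, which is the whole range in which the problem is not wild. The result is also new for $k=5$, where one indecomposable congruence class can contain eight homotopy types. For $\mathbf F^6_n$ it passes from congruence classes to homotopy types.

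The passage from cofibres to matrices is due to Baues and Drozd. The 3-local classification is that of Henn \cite{He} and of Drozd and Kolesnyk \cite{DK2}. Measuring a congruence class by determinants goes back to Zabrodsky \cite{Za}; see \cite{DK1} for the stable case, and \cite[\S6]{PZ} for the patching of matrices modulo 8 and 3. At the prime 2 the closest work is \cite{Dr1}. We need automorphisms as well as objects, so we derive a 2-local model from the beginning; we neither use Drozd's list nor compare with it term by term. The main step is to encode the attaching maps in three filtered lattices, which absorbs the interaction between $\eta$ and $\nu$. This was suggested by the $e$-invariant and by the gluing constructions of \cite{BuD,BG}.

Section 2 fixes notation and ends with the main theorem. Section 3 collects the tools. Sections 4 and 5 treat the primes 3 and 2. Section 6 combines them and gives examples.

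\section{Preliminaries}

By the Freudenthal theorem, the homotopy types in $\mathbf A^k_n$ $(k\ge1,\ n\ge k+1)$ correspond bijectively, and compatibly with wedges, to the finite spectra with cells in dimensions $0,\dots,k$. We therefore shift $n$ to $0$ and work with spectra. We write $[X,X']$ for stable maps, $F_jX=H_jX/\text{torsion}$, $b_j(X)$ for its rank, and $b(X)=(b_0,\dots,b_6)$. Put $R_p=\Z_{(p)}$.

The stable stems $\pi_1,\dots,\pi_5$ are $\Z/2$, $\Z/2$, $\Z/24$, $0$, $0$, and $\pi_6=\Z/2$ \cite{To}. At the prime 2 the first three are generated by $\eta,\eta^2,\nu$, with
\[
\eta^3=4\nu,\qquad \langle\eta,2,\eta\rangle=\{2\nu,6\nu\}.
\]
At the prime 3, $\pi_3$ is generated by $\alpha_1$, which is detected by $\mathcal P^1$.

Let $\cY$ be the category of finite 2-local spectra with cells in dimensions $0,\dots,6$ and torsion free homology. Let $\cZ$ be the category of all finite 3-local spectra with cells in these dimensions. A $p$-local spectrum is always given a minimal cell structure, so that its cellular differential vanishes modulo $p$. We call the indecomposable objects of $\cY$ and $\cZ$ \emph{atoms}.

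A pair $(Y,Z)\in\cY\times\cZ$ is \emph{balanced} if $b(Y)=b(Z)$. A balanced pair other than $(*,*)$ is \emph{minimal} if the only balanced pairs formed from some of the atoms of $Y$ and some of the atoms of $Z$ are $(*,*)$ and $(Y,Z)$. Finally put
\[
\Omega=\{(u_0,u_1,u_2)\mid u_i\in(\Z/8)^\times\}.
\]

\begin{theorem}[Main theorem]\label{main}
Let $1\le k\le6$ and $n\ge k+1$.
\begin{enumerate}
\item[(1)] Each object of $\cY$ or $\cZ$ is uniquely a wedge of atoms. The atoms of $\cZ$ are the strings and bands of Theorem \ref{three}. The atoms of $\cY$ are $S^3$ and one atom for each indecomposable admissible representation of the bunch of semichains in Definition \ref{adm}.
\item[(2)] The homotopy types in $\mathbf F^k_{n(2)}$ correspond bijectively to the quadruples $(Y,Z,T,\gamma)$, where $(Y,Z)$ is a balanced pair of dimension at most $k$, $T=(T_0,\dots,T_{k-1})$ is a sequence of finite abelian groups of order prime to $6$, all taken up to isomorphism, and
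\[
\gamma\in G(Y,Z)=\Omega/\cD(Y)\cS(Z).
\]
The subgroups $\cS(Z)$ and $\cD(Y)$ are given by \eqref{S} and \eqref{D}. Two types are congruent if and only if they have the same $Y,Z,T$.
\item[(3)] The indecomposable homotopy types in $\mathbf F^k_{n(2)}$ are the Moore spaces $M(\Z/p^r,n+j)$, with $p\ge5$ prime, $r\ge1$ and $0\le j<k$, and the types $(Y,Z,0,\gamma)$ with $(Y,Z)$ minimal and $\gamma$ arbitrary.
\end{enumerate}
\end{theorem}

Here $Y$ and $Z$ are the localizations at 2 and 3, and $T$ is the torsion prime to 6 in the homology. In particular, a congruence class contains exactly $|G(Y,Z)|$ homotopy types, a divisor of 64.

\section{Techniques}

Let $X$ have cells in dimensions $0,\dots,6$. Let $B$ be its 3-skeleton and $A=\Sigma^{-1}(X/B)$, so that $X$ is the cofibre of a map $a:A\to B$. Use primes for a second such spectrum. The next lemma is a case of \cite[Theorem 1.1]{Dr2}.

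\begin{lemma}\label{cof}
Every map $X\to X'$ extends to a map of cofibre sequences, and so gives $\alpha:A\to A'$ and $\beta:B\to B'$ with $\beta a=a'\alpha$. Every such pair arises from a map $X\to X'$, whose effect on homology it determines.
\end{lemma}

\begin{proof}
Use $[B,\Sigma A']=0$ and the axioms of a triangulated category. The group $H_jX$ is a quotient of $H_jB$ for $j\le3$, and a subgroup of $H_{j-1}A$ for $j\ge4$.
\end{proof}

\begin{definition}
A \emph{semichain} is a poset in which each element is incomparable with at most one other. A \emph{bunch of semichains} is a finite family of pairs $(\fE_i,\fF_i)$ of disjoint semichains, together with a set of disjoint links $e\sim e'$. A linked element must be comparable with all elements of its own semichain.

A \emph{representation} over a field consists of finite dimensional spaces $U_e$, almost all zero, with $U_e=U_{e'}$ for $e\sim e'$, and linear maps
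\[
\Phi_i:\bigoplus_{e\in\fF_i}U_e\longrightarrow\bigoplus_{e\in\fE_i}U_e .
\]
A \emph{morphism} consists of maps $\phi_{e'e}:U_e\to U'_{e'}$ for $e\le e'$, such that $\phi_{ee}=\phi_{e'e'}$ whenever $e\sim e'$, and the resulting block matrices commute with the $\Phi_i$.
\end{definition}

Representations form a Krull--Schmidt category. Bondarenko \cite{Bo} listed the indecomposable ones over any field; see also \cite[Appendix B]{BuD}. They are strings, indexed by words, and bands, indexed by cyclic words and indecomposable invertible matrices. Incomparable pairs add the special and bispecial strings. In the proofs we need this list only for chains, in the form stated in Section 4.

For a finite $p$-local spectrum $X$ put $I=\{j\mid b_j(X)>0\}$ and
\[
D(X)=\{(\det F_jf)_{j\in I}\mid f\text{ a self-equivalence of }X\}\subset(R_p^\times)^I .
\]
Coordinates outside $I$ are read as 1.

\begin{lemma}\label{wedge}
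If $X$ is a finite wedge of spectra with local endomorphism rings, then $D(X)$ is generated by the groups $D$ of the summands.
\end{lemma}

\begin{proof}
Write a self-equivalence as a matrix. By locality, some entry of the first column is an equivalence. Gaussian elimination therefore writes the matrix as a product of diagonal and elementary matrices. The elementary ones have determinant 1.
\end{proof}

\section{The solution of the 3-primary matrix problem}

Consider finite paths and cycles whose vertices have dimensions in $\{0,\dots,6\}$, and whose edges alternate between two kinds. An \emph{$\alpha_1$-edge} joins dimensions $i$ and $i+4$. A \emph{Moore edge} joins dimensions $j$ and $j+1$ and carries a label $r\ge1$. A vertex is \emph{free} if it lies on no Moore edge. A single vertex counts as a path.

The \emph{string} of a path has one cell for each vertex. A Moore edge stands for the cellular boundary $3^r$, and an $\alpha_1$-edge for an entry 1 in the matrix of $\mathcal P^1$. A \emph{band} is given by a nonperiodic cycle and an indecomposable matrix $J\in GL_d(\F_3)$. It has $d$ cells for each vertex. One $\alpha_1$-edge carries $J$ and the others carry the identity.

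\begin{theorem}[\cite{He,DK2}]\label{three}
The strings and bands are the atoms of $\cZ$, and they have local endomorphism rings. A string is classified by its path up to reversal. A band is classified by its cycle, up to rotation and reflection, and the similarity class of the monodromy around it.
\end{theorem}

\begin{proof}
We recall the reduction, since we need to know which maps exist. Because $\pi_1=\pi_2=0$ at the prime 3, both $A$ and $B$ are wedges of spheres and Moore spectra. Every chain map between two such $A$'s, or two such $B$'s, is realized by a map. The cell filtrations give an exact sequence
\[
0\to\bigoplus_{i=0}^2\Hom(H_{i+3}(A;\F_3),H_i(B;\F_3))\to[A,B]\to\Hom(H_3A,H_3B)\to0,
\]
and the first term is detected by $\mathcal P^1$ in the cofibre. So a map $a$ that vanishes in mod 3 homology is determined by $H_3(a)$ and this operation, and the two can be prescribed independently. By Lemma \ref{cof}, every minimal complex with maps $H_{i+4}(-;\F_3)\to H_i(-;\F_3)$ is realized in $\cZ$. So is every chain map commuting with these maps.

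Split the complex into free cells and pairs of cells with boundary $3^r$. In each dimension order the kinds of cells by
\[
\mathrm{top}_1<\mathrm{top}_2<\dots<\mathrm{free}<\dots<\mathrm{bottom}_2<\mathrm{bottom}_1,
\]
and link $\mathrm{bottom}_r$ in dimension $j$ with $\mathrm{top}_r$ in dimension $j+1$. The reductions of chain maps modulo 3 are exactly the triangular block matrices whose linked diagonal blocks agree. For $0\le i\le3$ let $\fE_i$ and $\fF_i$ be the chains in dimensions $i$ and $i+4$, with $\fF_3$ empty, and let $\Phi_i$ be dual to $\mathcal P^1$. We obtain a full and dense functor from $\cZ$ to the representations of a bunch of chains over $\F_3$, and it reflects isomorphisms. The theorem is now the list of \cite{Bo} for this bunch.
\end{proof}

The number $b_j$ counts the free vertices of dimension $j$. For $j\ne3$ let $\epsilon_j\in\Omega$ have $-1$ in the coordinate $j\bmod4$ and 1 elsewhere, and let $\epsilon_3=1$. Define
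\begin{equation}\label{S}
\cS(Z)=\Big\langle\ \prod_{v\text{ free in }Z'}\epsilon_{\dim v}\ \Big|\ Z'\text{ a string summand of }Z\ \Big\rangle\subset\Omega .
\end{equation}

\begin{lemma}\label{D3}
The group $D(Z)$ is generated by $(1+3R_3)^I$ and, for each string summand, the vector with $-1$ in the dimensions of its free vertices and $1$ elsewhere.
\end{lemma}

\begin{proof}
By Lemma \ref{wedge} we may assume that $Z$ is an atom. A band has no free vertex and a string has at most two. Multiplying a free cell by an element of $1+3R_3$ is a chain map equal to the identity modulo 3, so it is realized. The map $-1$ gives the stated vector. This settles the case of at most one free vertex.

Suppose there are two. The path then has an odd number of edges and avoids dimension 3. Every edge joins $\{0,2,5\}$ to $\{1,4,6\}$, so the two ends have different dimensions. The degrees modulo 3 at these ends are two ring homomorphisms from the local ring $[Z,Z]$ onto $\F_3$. Hence they coincide.
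\end{proof}

\section{The reduction of the 2-primary classification problem}

In this section all spectra are 2-local and $R=R_2$.

\subsection{A normal form}

The following spectra will be called \emph{pieces}:
\begin{gather*}
S_j=S^j\ (0\le j\le6),\qquad C_j=S^j\cup_\eta e^{j+2}\ (0\le j\le4),\\
E_j=S^j\cup_{\eta^2}e^{j+3}\ (0\le j\le3),\qquad K=E_0\cup_\zeta e^6 .
\end{gather*}
Here $\zeta$ generates $\pi_5E_0=\Z/2$ and projects to $\eta^2$ on the top cell.

For $Y\in\cY$, the skeleton $B$ is a wedge of copies of $S^0,\dots,S^3,C_0,C_1,E_0$, and $A$ is a wedge of copies of $S^3,S^4,S^5$ and $C'=\Sigma^{-1}C_4$ \cite{BH}. The attaching map lies in the group $\Gamma(A,B)$ of maps that vanish in homology.

Let superscripts on $A$ and $B$ denote skeleta. Since $\pi_4=\pi_5=0$, there are natural isomorphisms
\[
[A/A^{i+2},B^i]\cong\Hom(H_{i+3}A,H_iB)\otimes\Z/8\qquad(i=0,1,2).
\]
So a triple $N$ of homomorphisms $N_i:H_{i+3}A\to H_iB$ defines an element $[N]\in\Gamma(A,B)$, the sum of the composites $A\to A/A^{i+2}\to B^i\to B$. By naturality,
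\begin{equation}\label{nat}
\beta\,[N]\,\alpha=[\beta_*N\alpha_*].
\end{equation}
We write $d\nu$ for an element $[N]$ with a single entry $d$.

The exact sequences of the two-cell complexes give the groups $\Gamma$ in Table 1. A positive number is the order of a cyclic group generated by $\nu$. A symbol $\eta,\eta^2,\zeta$ is the generator of a group $\Z/2$. The entry $*$ is $(\Z/8)^2/(4,4)$, with the entries of $N_0$ and $N_2$ as coordinates.
\[
\begin{array}{c}
\begin{array}{c|cccc}
 B\backslash A&S^3&S^4&S^5&C'\\\hline
S^0&8&0&0&8\\
E_0&4&0&\zeta&8\\
C_0&4&0&8&*\\
S^1&\eta^2&8&0&0\\
C_1&0&4&0&0\\
S^2&\eta&\eta^2&8&4\\
S^3&0&\eta&\eta^2&0
\end{array}\\[2pt]
\text{Table 1}
\end{array}
\]

Two entries involve an extension problem. Let $q:C'\to S^5$ be the pinch map. The group $\Gamma(C',E_0)$ is an extension of $\Z/4$ by $\langle\zeta q\rangle=\Z/2$. The group $[C',S^0]=\Z/8$ injects into it, because $[C',S^2]$ is generated by $\nu q$ and $\eta^2\nu=0$. So it is cyclic, and
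\begin{equation}\label{zq}
\zeta q=4\nu\quad\text{in }\Gamma(C',E_0).
\end{equation}
Similarly, $\Gamma(C',C_0)$ is an extension of $\Z/4$ by $\pi_5C_0=\Z/8$, and $[C',S^0]$ injects into it because $[C',S^1]=0$. This gives the entry $*$.

We need two more formulas. Let $\tilde2:S^{j+2}\to C_j$ have degree 2 on the top cell, and let $\bar2:C'\to S^3$ have degree 2 on the bottom cell. The bracket $\langle\eta,2,\eta\rangle$ gives
\begin{equation}\label{toda}
\tilde2\,\eta=2\nu,\qquad\eta\,\bar2=2\nu .
\end{equation}
A map $\beta:E_0\to C_0$ of degree $d$ on the bottom cell induces $d\eta$ between the top cells. Since $\pi_5C_0\cong\pi_5S^2$, it follows that
\begin{equation}\label{bz}
\beta\zeta=4d\nu .
\end{equation}

Each piece $P$ has its own attaching map $a_P:A_P\to B_P$. It is nonzero only for $P=C_2,C_3,E_1,E_2,E_3,K$.

\begin{lemma}\label{normal}
Every $Y\in\cY$ is the cofibre of a map $\bigvee_Pa_P+[N]$, where $P$ runs through a finite family of pieces.
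\end{lemma}

\begin{proof}
By \eqref{nat} we may work modulo the elements $[N]$. There remain the six blocks marked $\eta,\eta^2,\zeta$, which are matrices over $\F_2$. We name a block by its row and column.

Diagonalize $(S^2,S^3)$. Using $\eta:S^2\to S^1$ and $\eta:S^4\to S^3$, clear $(S^1,S^3)$ in the pivot columns and $(S^2,S^4)$ in the pivot rows. Next diagonalize $(S^3,S^4)$, and in the same way clear $(S^2,S^4)$ in its pivot columns and $(S^3,S^5)$ in its pivot rows. Diagonalize what is left of $(S^1,S^3)$ and $(S^2,S^4)$. Diagonalize $(E_0,S^5)$, and clear $(S^3,S^5)$ in its pivot columns by the pinch map $E_0\to S^3$. Finally diagonalize what is left of $(S^3,S^5)$. No step disturbs an earlier one, and the result is a wedge of maps $a_P$.
\end{proof}

From now on $Y$ has this form. The cells of its pieces are a basis of $H_*Y$, and we regard $N_i$ as a map $H_{i+4}Y\to H_iY$.

\subsection{Maps between normal forms}

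Order the pieces having a cell of dimension $j$ as in Table 2.
\[
\begin{array}{c}
\begin{array}{c|l||c|l}
0&S_0<E_0<K<C_0&4&C_2<E_1<S_4<C_4\\
1&S_1<E_1<C_1&5&C_3<E_2<S_5\\
2&C_0<S_2<E_2<C_2&6&C_4<K<E_3<S_6\\
3&C_1<E_0<K<S_3<E_3<C_3&&
\end{array}\\[2pt]
\text{Table 2}
\end{array}
\]
For a map $g$ between homology groups, $g(P,Q)$ denotes its block from the cells of pieces of type $P$ to the cells of pieces of type $Q$.

\begin{lemma}\label{maps}
Let $g_j:H_jY\to H_jY'$ be given for $j\ne3$, and put $\Delta_i=g_iN_i-N_i'g_{i+4}$. The $g_j$ are induced by a map $Y\to Y'$ if and only if the following hold.
\begin{enumerate}
\item[(a)] The block $g_j(P,Q)$ is even whenever $Q<P$ in dimension $j$.
\item[(b)] For each $P$, the blocks $g_j(P,P)$ agree modulo $2$.
\item[(c)] All blocks of the $\Delta_i$ vanish modulo $4$, except three, which satisfy instead
\begin{gather*}
\Delta_1(C_3,C_1)\equiv0\pmod2,\\
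\Delta_0(C_2,C_0)\equiv g_2(C_2,C_0),\quad \Delta_2(C_4,C_2)\equiv g_4(C_4,C_2)\pmod 4 .
\end{gather*}
\item[(d)] Modulo $8$,
\begin{gather*}
\Delta_0(S_4,S_0)\equiv0,\quad\Delta_0(C_4,S_0)\equiv0,\quad\Delta_0(C_4,E_0)\equiv0,\quad\Delta_1(S_5,S_1)\equiv0,\\
\Delta_2(S_6,S_2)\equiv0,\quad\Delta_2(S_6,C_0)\equiv0,\quad\Delta_2(E_3,C_0)\equiv0,\\
\Delta_0(C_4,K)\equiv4g_6(C_4,K),\quad\Delta_2(K,C_0)\equiv4g_0(K,C_0),\\
\Delta_0(C_4,C_0)\equiv\Delta_2(C_4,C_0).
\end{gather*}
\end{enumerate}
For every map, (a) and (b) also hold with $j=3$ included. Keeping the other $g_j$ fixed, one can choose $g_3(S_3,S_3)$ arbitrarily and change any $g_3(P,P)$ by an even matrix.
\end{lemma}

\begin{proof}
By \eqref{nat}, the equation $\beta a=a'\alpha$ of Lemma \ref{cof} splits into one equation for each piece $P$ of $Y$ and each piece $Q$ of $Y'$:
\begin{equation}\label{PQ}
\beta a_P-a_Q\alpha=-[\Delta(P,Q)]\quad\text{in }\Gamma(A_P,B_Q).
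\end{equation}
Its unknowns are the components $\beta:B_P\to B_Q$ and $\alpha:A_P\to A_Q$.

The degrees of such components are subject to the following restrictions and no others. The maps
\[
E_0\to S^0,\quad C_0\to S^0,\quad C_0\to E_0,\quad C_1\to S^1,\quad C'\to S^3
\]
have even degree on the bottom cell. The maps
\[
S^2\to C_0,\quad S^3\to C_1,\quad S^3\to E_0,\quad E_0\to C_1,\quad S^5\to C'
\]
have even degree on the top cell. The two degrees of a self-map of $C_0,C_1,E_0$ or $C'$ agree modulo 2.

Table 3 lists all composites with an $a_P$ that can be nonzero. It follows from Table 1, the relation $\eta^3=4\nu$, and \eqref{zq}--\eqref{bz}. The letter $t$ denotes a free parameter in $\Z/2$, coming from a map that vanishes in homology.
\[
\begin{array}{c}
\begin{array}{c|l|l}
P&\text{target of }\beta:\ \beta a_P&\text{source of }\alpha:\ a_P\alpha\\\hline
C_2&S^2{:}\,g_2\eta;\ S^1{:}\,t\eta^2;\ S^0{:}\,4t\nu;\ C_0{:}\,g_2\nu&S^3{:}\,g_4\eta;\ S^4{:}\,t\eta^2;\ S^5{:}\,4t\nu;\ C'{:}\,g_4\nu\\
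C_3&S^3{:}\,g_3\eta;\ S^2{:}\,t\eta^2;\ S^1{:}\,4t\nu;\ C_1{:}\,g_3\nu&S^4{:}\,g_5\eta;\ S^5{:}\,t\eta^2\\
E_1&S^1{:}\,g_1\eta^2;\ S^0{:}\,4t\nu&S^3{:}\,g_4\eta^2;\ S^4{:}\,4t\nu\\
E_2&S^2{:}\,g_2\eta^2;\ S^1{:}\,4t\nu&S^4{:}\,g_5\eta^2;\ S^5{:}\,4t\nu\\
E_3&S^3{:}\,g_3\eta^2;\ S^2{:}\,4t\nu&S^5{:}\,g_6\eta^2\\
K&E_0{:}\,g_3\zeta;\ S^3{:}\,g_3\eta^2;\ S^2{:}\,4t\nu;\ C_0{:}\,4g_0\nu&S^5{:}\,g_6\zeta;\ C'{:}\,4g_6\nu
\end{array}\\[2pt]
\text{Table 3}
\end{array}
\]

In a position of Table 1 marked $\eta,\eta^2$ or $\zeta$, the right side of \eqref{PQ} is zero. If the left side contains a $t$, the equation is solvable. Otherwise it is a congruence modulo 2 between degrees. These congruences and the restrictions above amount to (a) and (b) for all $j$, together with
\[
g_3(K,S_3)\equiv0,\quad g_3(K,E_3)\equiv g_6(K,E_3),\quad g_3(E_0,K)\equiv g_0(E_0,K)\pmod2 .
\]
In the other positions, \eqref{PQ} says that $-\Delta(P,Q)$, read in the group of Table 1, is the value given by Table 3. These are conditions (c) and (d), except that for $(C_3,C_1)$ we obtain $\Delta_1\equiv g_3\pmod4$ with $g_3$ even.

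Thus each block of $g_3$ is subject to a congruence that can be met whenever the other $g_j$ satisfy (a)--(d). The diagonal blocks of $g_3$ occur only modulo 2, and $g_3(S_3,S_3)$ does not occur at all.
\end{proof}

\subsection{Three filtered lattices}

Conditions (c) and (d) tie $N_0$ to $N_2$. A change of scale makes this tie simple. Put $V_j=H_jY\otimes\Q$. Let $\hat c=c/2$ if $c$ is the bottom cell of a piece $C_0,C_1,C_2,C_4$ or $K$, and let $\hat c=c$ for all other cells. For $i=0,1,2$ let $M_i\subset V_i\oplus V_{i+4}$ be the $R$-lattice with basis
\begin{equation}\label{basis}
v_c=\hat c\quad(\dim c=i),\qquad v_c=\hat c+\tfrac14N_i\hat c\quad(\dim c=i+4).
\end{equation}
Label $v_c$ by the type of the piece containing $c$, but give the four types $C_0,C_2,C_4,K$ the common label $w$. Order the labels occurring in $M_0,M_1,M_2$ as follows:
\begin{equation}\label{F}
\begin{aligned}
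\fF_0&:\quad w<E_1<\underline{S_0}<S_4<\underline{E_0},\\
\fF_1&:\quad C_3<\underline{C_1}<E_2<\underline{S_1}<S_5<\underline{E_1},\\
\fF_2&:\quad w<E_3<\underline{S_2}<S_6<\underline{E_2}.
\end{aligned}
\end{equation}
The underlined labels belong to cells of dimension $i$, and we call them \emph{lower}. The remaining labels other than $w$ are \emph{upper}.

Filter $U_i=M_i/2M_i$ by the subspaces $U_i^{\ge e}$ spanned by the vectors with label at least $e$. Each of the labels $w,E_1,E_2$ occurs in two chains, and we link its two occurrences. A piece with such a label gives one basis vector to each of the two graded quotients, so these quotients are identified. We write $W$ for the quotient with label $w$.

\begin{lemma}\label{lat}
Linear maps $g_j:V_j\to V_j'$ $(j\ne3)$ are induced by a map $Y\to Y'$ if and only if they carry each $M_i$ into $M_i'$, preserve the filtrations of the $U_i$, and induce equal maps on linked quotients.
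\end{lemma}

\begin{proof}
Let $h$ be 1 if the source cell was halved and 0 otherwise, and define $h'$ likewise for the target cell. In the bases \eqref{basis}, the map $g_i\oplus g_{i+4}$ has the blocks
\[
2^{h'-h}g_i,\qquad2^{h'-h}g_{i+4},\qquad2^{h'-h-2}\Delta_i,
\]
and it is zero from dimension $i$ to dimension $i+4$. We compare with Lemma \ref{maps}.

First suppose that the source and target labels are not both $w$. The requirement is that the block be integral, and even if the target label is the smaller one. Reading off \eqref{F}, this is the integrality of the $g_j$ together with (a), (c) and (d) for these blocks. The links for $E_1$ and $E_2$ give (b) for these two pieces.

It remains to consider $W$. Take the types in the order $C_4,K,C_2,C_0$, with columns as sources. The blocks coming from $M_0$ and from $M_2$ are
\[
\begin{pmatrix}
g_4&0&2g_4&0\\
\Delta_0/4&g_0&\Delta_0/2&g_0\\
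g_4/2&0&g_4&0\\
\Delta_0/4&g_0&\Delta_0/2&g_0
\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}
g_6&g_6&0&0\\
g_6&g_6&0&0\\
\Delta_2/2&\Delta_2/2&g_2&2g_2\\
\Delta_2/4&\Delta_2/4&g_2/2&g_2
\end{pmatrix}.
\]
These matrices are integral and congruent modulo 2 exactly when the $g_j$ are integral on these blocks and (a)--(d) hold for them.
\end{proof}

By the Smith normal form, $M_i$ splits compatibly with $V_i\oplus V_{i+4}$ into lattices of the forms $Rx_0\subset V_i$, $Rz_0\subset V_{i+4}$ and
\[
L_m=Rx_m\oplus Rz_m,\qquad x_m\in V_i,\quad z_m-2^{-m}x_m\in V_{i+4}\qquad(m=1,2,3).
\]
A graded map $L_m\to L_{m'}$ has the form
\begin{equation}\label{Lm}
x_m\mapsto\lambda x_{m'},\quad z_m\mapsto\mu z_{m'}+\tau x_{m'},\qquad\lambda,\mu,\tau\in R,\quad\tau=2^{-m}\lambda-2^{-m'}\mu .
\end{equation}
Modulo 2 the only restrictions are $\mu\equiv0$ if $m<m'$, $\lambda\equiv0$ if $m>m'$, and $\lambda\equiv\mu$ if $m=m'$. The same calculation shows that $z_m\mapsto x_0$, $z_m\mapsto z_0$, $x_0\mapsto x_m$ and $z_0\mapsto x_m$ can have any coefficient. All other coefficients between $L_m$ and a lattice of rank one are even. There are no nonzero graded maps between $Rx_0$ and $Rz_0$.

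Hence the reductions modulo 2 of the graded maps $M_i\to M_i'$ are exactly the block matrices allowed by the semichain
\begin{equation}\label{E}
\fE_i:\quad z_3<z_2<z_1<\{x_0,z_0\}<x_1<x_2<x_3,\qquad x_m\sim z_m\ \ (m\ge1),
\end{equation}
in which $x_0$ and $z_0$ are incomparable. Let $\Phi_i$ be the change from the basis \eqref{basis} of $U_i$ to the basis of $x$'s and $z$'s. This defines a representation $\rho(Y)$ of the bunch \eqref{F}, \eqref{E}. By Lemma \ref{lat}, $\rho$ is a full additive functor. We now describe its image.

\begin{definition}\label{adm}
Consider a representation over $\F_2$ of the bunch \eqref{F}, \eqref{E} in which every $\Phi_i$ is invertible. Use $\Phi_i$ to identify its source and target with one space $U_i$. This space has a filtration $U_i^{\ge e}$ $(e\in\fF_i)$ and stripes $U_i(x_m)$, $U_i(z_m)$. Put $\Lambda_i=\bigoplus_mU_i(x_m)$. For $i=0,2$ let $\omega_i:U_i\to W$ be the projection, and put $W_i=\omega_i\Lambda_i$. The representation is \emph{admissible} if the following hold.
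\begin{enumerate}
\item[(A1)] The space $\Lambda_i\cap U_i^{\ge e}$ maps onto the graded quotient $U_e$ if $e$ is lower, and to zero if $e$ is upper.
\item[(A2)] $U_1(x_3)=U_2(x_3)=0$, \ $U_1(x_2)\subset U_1^{\ge E_2}$, \ and $\omega_2U_2(x_2)\subset W_0$.
\item[(A3)] $\omega_0U_0(x_3)=0$. If $u\in U_0$ and $\omega_0u\in W_0+W_2$, then the $z_3$-component of $u$ is zero, and $\omega_0$ kills its $z_2$-component when this is moved to $U_0(x_2)$ by the link.
\end{enumerate}
\end{definition}

These conditions hold for a direct sum if and only if they hold for each summand. So the indecomposable admissible representations are those members of Bondarenko's list that pass these linear tests.

\begin{theorem}\label{two}
Let $s(Y)$ be the number of pieces $S_3$ in $Y$. The assignment $Y\mapsto(\rho(Y),s(Y))$ is an additive bijection from the homotopy types in $\cY$ to the pairs consisting of an isomorphism class of admissible representations and an integer $s\ge0$. The Betti numbers are
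\begin{gather*}
b_i=\dim\Lambda_i,\qquad b_{i+4}=\dim U_i/\Lambda_i\qquad(i=0,1,2),\\
b_3=s+\dim(U_{C_1}\oplus U_{C_3}\oplus U_{E_0}\oplus U_{E_3})+\dim W_0/(W_0\cap W_2).
\end{gather*}
Every graded automorphism of the lattices $M_i$ that reduces to an automorphism of $\rho(Y)$ is induced by a self-equivalence. Atoms have local endomorphism rings.
\end{theorem}

\begin{proof}
For $\rho(Y)$, the space $\Lambda_i$ is spanned by the cells of dimension $i$. So (A1) holds, $W_0$ is spanned by the pieces $C_0,K$, and $W_2$ by the pieces $C_0,C_2$. This gives the Betti numbers, and shows that $s(Y)$ is a homotopy invariant.

Conversely, take a representation with invertible $\Phi_i$ satisfying (A1). Form lattices $M_i$ from its stripes. Choose a basis of $W$ adapted to $W_0$ and $W_2$. Give a basis vector the type $C_0$, $K$, $C_2$ or $C_4$ according as it lies in both subspaces, in $W_0$ only, in $W_2$ only, or in neither. Choose bases of the other graded quotients, respecting the links. Lift all these vectors to $M_i$, respecting the filtration. By (A1), those that stand for cells of dimension $i$ can be lifted to a basis of $M_i\cap V_i$. Now \eqref{basis} defines cells, the lattices $H_j$ that they span, and rational matrices $N_i$.

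We claim that the $N_i$ are integral if and only if (A2) and (A3) hold. Let $M_i^\circ\subset M_i$ consist of the vectors whose projection to $V_{i+4}$ lies in $H_{i+4}$. By \eqref{basis}, $N_i$ is integral if and only if
\begin{equation}\label{int}
4\pr_iM_i^\circ\subset H_i,
\end{equation}
where $\pr_i$ is the projection to $V_i$. We have $M_1^\circ=M_1$ and $M_2^\circ=M_2$, while $M_0^\circ$ is the preimage of $W_0+W_2$. For $i=0,1,2$, the lattice $H_i$ consists of the vectors of $M_i\cap V_i$ whose reductions lie in $\ker\omega_0$, $U_1^{\ge E_2}$ and $\omega_2^{-1}W_0$ respectively. Finally, $4\pr_i$ sends $x_m$ to $4x_m$, $z_0$ to 0, and $z_m$ to $2^{2-m}x_m$ for $m\ge1$. So \eqref{int} is (A2) for $i=1,2$ and (A3) for $i=0$. This proves the claim. It also shows that admissibility is invariant under isomorphism, since isomorphisms lift to the lattices. Therefore the admissible representations are exactly the $\rho(Y)$.

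An isomorphism $\rho(Y)\to\rho(Y')$ lifts to graded maps of lattices, and any such lift is invertible by Nakayama's lemma. By Lemma \ref{lat}, the lift and its inverse are induced by maps of spectra. So the $g_j$ with $j\ne3$ are invertible, and by Lemma \ref{maps}(a) so are their diagonal blocks. If $s(Y)=s(Y')$, choose $g_3(S_3,S_3)$ invertible. Then (a) and (b) for $j=3$ show that $g_3$ is invertible, and we have an equivalence. This proves injectivity and the statement on automorphisms.

If $Y$ is an atom other than $S^3$, then $s(Y)=0$. The same argument shows that the surjection from $[Y,Y]$ to the local ring $\End\rho(Y)$ reflects units. Hence $[Y,Y]$ is local.
\end{proof}

Theorems \ref{three} and \ref{two} prove part (1) of Theorem \ref{main}.

\section{Computation of the homotopy types in $\mathbf F^k_{n(2)}$}

\subsection{Determinants at the prime 2}

Let $m_i$ be the least $m$ for which $U_i(x_m)$ or $U_i(z_m)$ is nonzero, with $m_i=0$ if $U_i=0$. If $m=m_i\ge1$ and $\phi$ is an automorphism of $\rho(Y)$, use its blocks in $\fE_i$ to define
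\[
\chi_i(\phi)=\tr\big(\phi_{x_mx_m}^{-1}\,\phi_{x_mz_m}\big)\in\F_2 .
\]
No nonzero stripe lies between $z_m$ and $x_m$, so $\chi_i$ is a group homomorphism. Define
\begin{equation}\label{D}
\cD(Y)=\left\{u\in\Omega\ \middle|\ \begin{array}{l}\text{for some }\phi\in\operatorname{Aut}\rho(Y)\text{ and all }i\text{ with }m_i\ge1,\\ u_i\equiv1+2^{m_i}\chi_i(\phi)\pmod{2^{\min(m_i+1,\,3)}}\end{array}\right\}.
\end{equation}

\begin{proposition}\label{D2}
The map $\kappa(u)=(u_0u_4,u_1u_5,u_2u_6)\bmod8$ induces an isomorphism
\[
(R_2^\times)^I/D(Y)\cong\Omega/\cD(Y).
\]
\end{proposition}

\begin{proof}
We first construct elements of $D(Y)$. By Lemma \ref{maps}, the determinant in dimension 3 can be changed freely if $3\in I$. By Theorem \ref{two}, every graded automorphism of $M_i$ that is the identity modulo $2M_i$ is realized, with the identity on the other two lattices. On a summand of rank one this allows any unit. On $L_m$ it allows any pair of units $\lambda\equiv\mu\pmod{2^{m+1}}$, by \eqref{Lm}. Moreover, all $g_j\equiv1\pmod8$ are realized, by Lemma \ref{maps}.

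It follows that the coordinates $i$ and $i+4$ can be changed freely, as far as they lie in $I$, if $m_i=0$. If $m_i\ge1$, they can be multiplied by any pair of units congruent modulo $2^{\min(m_i+1,3)}$.

Now let a self-equivalence induce $\phi$, and suppose that $m=m_i\ge1$. Let $\lambda,\mu,\tau$ be its matrices on $M_i$, as in \eqref{Lm}. Let $\Theta$ be the diagonal matrix with entry $2^{m'}$ for each summand $L_{m'}$. Then $\tau=\lambda\Theta^{-1}-\Theta^{-1}\mu$, so
\[
\frac{\det g_{i+4}}{\det g_i}=\frac{\det\mu}{\det\lambda}=\det(1-\lambda^{-1}\tau\Theta)\equiv1-\tr(\lambda^{-1}\tau\Theta)\pmod{2^{m+1}} .
\]
Only the summands $L_m$ contribute to this trace modulo $2^{m+1}$. The blocks of $\lambda^{-1}$ from $x_{m'}$ to $x_m$ are even for $m'>m$. So the trace is $2^m\chi_i(\phi)$ modulo $2^{m+1}$.

Every $\phi$ comes from a self-equivalence, and odd squares are 1 modulo 8. Hence $D(Y)=\kappa^{-1}\cD(Y)$. A coordinate of $\Omega$ missed by $\kappa$ has $m_i=0$, so it lies in $\cD(Y)$.
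\end{proof}

By Lemma \ref{wedge}, it is enough to evaluate the $\chi_i$ on atoms. There it is enough to take $\phi=1+f$, where $f$ runs through a basis of the radical of $\End\rho(Y)$ adapted to its powers. Indeed, these elements generate a normal subgroup of odd index. So $\cD(Y)$ is found by linear algebra over $\F_2$.

\subsection{Combining the primes}

Let $k\le6$. A spectrum $X$ in $\mathbf F^k_{n(2)}$ determines a balanced pair $Y=X_{(2)}$, $Z=X_{(3)}$ and its torsion $T$ prime to 6. For $p\ge5$ the stems $\pi_1,\dots,\pi_5$ have no $p$-torsion, so $X_{(p)}$ is a wedge of spheres and Moore spectra. Thus $(Y,Z,T)$ is a complete invariant of the congruence class.

Fix $(Y,Z,T)$ and bases of all $F_jY$ and $F_jZ$. Put
\[
G'=(R_2^\times\times R_3^\times)^I\big/\{\pm1\}^I\cdot(D(Y)\times D(Z)),
\]
where the signs are embedded diagonally. For $X$ with these invariants, choose bases of the $F_jX$ and equivalences $f_2:X_{(2)}\to Y$ and $f_3:X_{(3)}\to Z$. The class
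\[
d(X)=(\det F_jf_2,\ \det F_jf_3)_{j\in I}\in G'
\]
does not depend on these choices.

\begin{lemma}\label{glue}
The map $d$ is a bijection from the homotopy types with invariants $(Y,Z,T)$ onto $G'$.
\end{lemma}

\begin{proof}
\emph{Surjectivity.} Let $(u,u')\in(R_2^\times\times R_3^\times)^I$, and let $\mathbb S$ be a wedge of spheres with $b(\mathbb S)=b(Y)$. Choose rational equivalences $Y\to\mathbb S_\Q$ and $Z\to\mathbb S_\Q$ whose matrices in dimension $j$ are $\operatorname{diag}(u_j^{-1},1,\dots,1)$ and $\operatorname{diag}(u_j'^{-1},1,\dots,1)$. Let $X'$ be the homotopy fibre product of $Y$, $Z$ and $\mathbb S[1/6]$ over $\mathbb S_\Q$.

Its localizations are $Y$, $Z$, and $\mathbb S_{(p)}$ for $p\ge5$. So it is connective, its torsion is that of $Z$, and $F_jX'=H_j\mathbb S$. Its homology is therefore finitely generated, vanishes above dimension $k$, and is free in dimension $k$. Hence $X'$ is a finite spectrum with cells in dimensions $0,\dots,k$. The wedge of $X'$ with the Moore spectra of $T$ has invariant $(u,u')$.

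\emph{Injectivity.} Suppose that $d(X)=d(X')$. After changing our choices, we have equivalences $h_p:X_{(p)}\to X'_{(p)}$ for $p=2,3$ such that all $F_jh_p$ have determinant 1.

The map $[X,X]\to\prod_j\End F_jX$ is a rational isomorphism, so some integer $r>0$ kills its cokernel. Any family of matrices in $1+pr\End(F_jX\otimes R_p)$ is then induced by a map $1+p\varphi$. Such a map is a self-equivalence of $X_{(p)}$, being the identity in mod $p$ homology. Since $SL_b(\Z)$ maps onto $SL_b(\Z/l)$ for all $b$ and $l$, there are integral matrices $g_j$ of determinant 1 with $g_j\equiv F_jh_p$ modulo $prR_p$ for $p=2,3$. So we may change $h_2$ and $h_3$ to make both induce $g=(g_j)$. For $p\ge5$ there is also an equivalence $h_p$ inducing $g$, since the localizations are wedges of spheres and Moore spectra with the same homology.

The map $[X,X']\to\prod_j\Hom(F_jX,F_jX')$ has finite kernel and cokernel. The element $g$ lies in its image at every prime, so it is induced by some $h:X\to X'$. The kernel is the direct sum of its localizations, so we can change $h$ by an element of the kernel to make $h_{(p)}=h_p$ for all $p$. Then $h$ is an equivalence.
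\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
For $u'\in R_3^\times$ let $\sigma(u')=\pm1$ be congruent to $u'$ modulo 3. The map $(u,u')\mapsto u\,\sigma(u')$ onto $(R_2^\times)^I$ has kernel generated by the diagonal signs and $1\times(1+3R_3)^I$. By Lemma \ref{D3}, the latter group lies in $1\times D(Z)$, and $\kappa\sigma D(Z)=\cS(Z)$. Proposition \ref{D2} now identifies $G'$ with $G(Y,Z)$. With Lemma \ref{glue}, this proves (2).

By the construction in Lemma \ref{glue}, the Moore spectra of $T$ split off. So assume that $T=0$. A nontrivial splitting of $X$ splits $(Y,Z)$ into two nontrivial balanced pairs. By uniqueness of the decomposition into atoms, $(Y,Z)$ is then not minimal.

Conversely, suppose that $(Y,Z)=(Y'\vee Y'',Z'\vee Z'')$ with both parts balanced and nontrivial. Take bases adapted to this splitting. The set $I$ is the union of the corresponding sets $I'$ and $I''$. So a representative of $d(X)$ is the product of a vector supported on $I'$ and a vector supported on $I''$. Realize these by spectra $X'$ and $X''$. Then $d(X'\vee X'')=d(X)$, and hence $X\simeq X'\vee X''$. This proves (3).
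\end{proof}

\subsection{The case $k\le5$, and examples}

The atoms of $\cY$ of dimension at most 5 form a finite list \cite{BD2}, written out 2-locally in \cite[\S5]{ZP}. Each has at most one cell in each of the dimensions $0,1,4,5$.

Let $i=0$ or 1. If such an atom has cells in both dimensions $i$ and $i+4$, let $o_i$ be the order of the number $N_i$ in $\Z/l$. Here $l=8$ if these cells belong to pieces $S_i$ and $S_{i+4}$, $l=2$ if they belong to pieces $C_i$ and $C_{i+2}$, and $l=4$ otherwise. If the atom has just one of the two cells, let $o_i=1$. For a wedge $Y$, let $o_i(Y)$ be the least $o_i$ among the atoms having such a cell, or 1 if there are none.

\begin{corollary}\label{five}
For $k\le5$, the group $G(Y,Z)$ is the quotient of $(\Z/o_0(Y))^\times\times(\Z/o_1(Y))^\times$ by the subgroup generated by
\begin{itemize}
\item $(-1,1)$, if $Z$ has a string whose only free vertex has dimension $0$ or $4$;
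\item $(1,-1)$, if $Z$ has a string whose only free vertex has dimension $1$ or $5$;
\item $(-1,-1)$, if $Z$ has a string with free vertices of dimensions $0,1$ or $4,5$.
\end{itemize}
\end{corollary}

\begin{proof}
There are no 6-cells, so $\Delta_2$ is absent and the even block $g_2(C_2,C_0)$ can be chosen freely. For an atom, Lemma \ref{maps} therefore leaves only the conditions $g_i\equiv g_{i+4}\pmod{o_i}$ on the determinants. Apply Lemma \ref{wedge} and Proposition \ref{D2}. A string with two free vertices has them in dimensions $\{0,4\}$, $\{1,5\}$, $\{0,1\}$ or $\{4,5\}$, so \eqref{S} gives the stated generators.
\end{proof}

Let $Z_{04}$ and $Z_{26}$ be the strings consisting of one $\alpha_1$-edge between the indicated dimensions. Let $Z_{01}$ and $Z_{45}$ be strings whose paths have vertices of dimensions $0,4,5,1$ and $4,0,1,5$, in these orders. In each case the subscripts are the dimensions of the free vertices.

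\begin{example}
The pair $(S^0\cup_\nu e^4,Z_{04})$ gives four homotopy types. They are the spaces $S^n\cup_ve^{n+4}$ with $v=1,5,7,11\in\Z/24$, as in \cite{PZ}. For $k=4$ the theorem also gives some types absent from the list in the arXiv version of \cite{PZ}, for instance $M(\Z/3^r,n)\cup_{\alpha_1}e^{n+4}$.
\end{example}

\begin{example}
The pair
\[
Y=(S^0\cup_\nu e^4)\vee(S^1\cup_\nu e^5),\qquad Z=Z_{01}\vee Z_{45}
\]
is minimal, and $G(Y,Z)=((\Z/8)^\times)^2/\langle(-1,-1)\rangle$. So this indecomposable congruence class of $\mathbf F^5_{n(2)}$ contains eight homotopy types.
\end{example}

\begin{example}
Let $J\in GL_d(\F_2)$ be indecomposable. Let $Y_J$ have $d$ pieces $C_0$ and $d$ pieces $C_4$, with $N_0=1$ and $N_2$ an integral lift of $J$. By Lemma \ref{maps}, the four homology maps of an endomorphism agree modulo 2 and commute with $J$ modulo 2. So $Y_J$ is an atom, and $m_0=m_2=2$.

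For any integral matrix $h$, the maps $g_4=g_6=1$, $g_0=1+4h$ and $g_2=1+4hN_2^{-1}$ are realized. They have $\chi_0=\tr h$ and $\chi_2=\tr(hJ^{-1})$, which are independent unless $J=(1)$. For $J=(1)$, the last congruence in Lemma \ref{maps}(d) forces $\chi_0=\chi_2$. Thus the minimal pair $(Y_J,\,dZ_{04}\vee dZ_{26})$ gives eight homotopy types if $J=(1)$, and four otherwise. Here $dZ$ means a wedge of $d$ copies of $Z$.

The pair
\[
\big(Y_J\vee d(S^1\cup_\nu e^5),\ dZ_{01}\vee dZ_{45}\vee dZ_{26}\big)
\]
is also minimal, since every balanced subpair has $b_0=b_1$. So an indecomposable polyhedron in $\mathbf F^6_{n(2)}$ can split into arbitrarily many summands at both primes.
\end{example}

\section{Concluding remarks}

Theorem \ref{main} settles the cases $k=5$ and $k=6$ left open in \cite{PZ}. Taking for $Z$ a wedge of spheres and spectra $S^i\cup_{\alpha_1}e^{i+4}$, and $T=0$, it also gives the homotopy types in $\mathbf F^6_n$. The range is optimal: $\mathbf F^7_n\subset\mathbf F^7_{n(2)}$ is wild, and so is $\mathbf A^4_n$, where 2-torsion is allowed \cite{Dr2}.

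For $k=6$ the answer contains finite computations rather than tables. Admissibility is a linear test on a string or band, minimality is a test on Betti vectors, and $\cD(Y)$ is read from at most three traces. We have not found a formula for these traces directly in terms of the word of a string or band, of the kind that Corollary \ref{five} gives for $k\le5$.

\end{document}
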